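\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\VB}{\operatorname{VB}}
\newcommand{\VA}{\operatorname{VA}}
\newcommand{\Br}{\operatorname{B}}
\newcommand{\PB}{\operatorname{P}}
\newcommand{\tor}{\mathbf{T}}
\newcommand{\ip}[2]{(#1\mid #2)}
\newcommand{\gen}[1]{\langle #1\rangle}

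\title{Virtual braids, torus braids and non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the virtual braid group on $n$ strands acts properly and cocompactly on a $\CAT(0)$ space if and only if $n\leq3$. More generally, a virtual Artin group of type ADE is $\CAT(0)$ if and only if its rank is at most two.

We also show that the braid group of the torus on $n$ strands is $\CAT(0)$ if and only if $n\leq2$, and that the same holds for its pure subgroup. In both cases, the relations between full twists would force a certain hexagon in the Tits boundary to be too short.

\bigskip\noindent
\emph{Key words:} $\CAT(0)$ group, virtual braid group, virtual Artin group, surface braid group, Tits boundary
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group is $\CAT(0)$ if it acts \emph{geometrically}, that is, properly and cocompactly by isometries, on a $\CAT(0)$ space. We decide, for every number of strands, whether the virtual braid groups and the braid groups of the torus have this property. The main tool is a family of polygons at infinity whose vertices are the endpoints of full twists.

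\subsection{Virtual braid groups}

The classical braid group $\Br_n$ is conjectured to be $\CAT(0)$ for all $n$. This is known for $n\leq7$, by work of Brady \cite{Br}, Brady--McCammond \cite{BM}, Haettel--Kielak--Schwer \cite{HKS} and Jeong \cite{Je}. On the other hand, the corresponding conjecture for all Artin groups fails, by an example on $116$ generators \cite{OAI}.

The virtual braid group $\VB_n$ arises in Kauffman's virtual knot theory \cite{Ka}, by allowing virtual crossings alongside the classical ones. Bellingeri--Paris--Thiel \cite{BPT} placed it in a family of virtual Artin groups $\VA(\Phi)$, where it corresponds to the root system $\Phi$ of type $A_{n-1}$. These groups show several features of non-positive curvature. For example, $\VB_n$ has solvable word problem and a finite index subgroup with a finite classifying space \cite{GP}. Moreover, Gavazzi--Martin \cite{GM} and G\'alvez Mateos--Paris \cite{GMP} have recently studied virtual Artin groups through the $\CAT(0)$ geometry of complexes on which they act. Those actions have infinite stabilisers, and whether $\VB_n$ has a geometric action appears to have been open.

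Our first result (Theorem~\ref{thm:virtual}) is that
\[
  \VB_n \text{ is } \CAT(0) \iff n\leq 3,
\]
and that no virtual Artin group of type $D_r$ ($r\geq4$), $E_6$, $E_7$ or $E_8$ is $\CAT(0)$. Note that this includes the range $4\leq n\leq7$, in which $\Br_n$ is $\CAT(0)$.

The proof has three steps. Given a geometric action, we show (1) that commuting classical crossings translate in orthogonal directions, (2) that a crossing then makes an angle of at most $\pi/4$ with the full twist on three strands, and (3) that this angle is at least $\pi/3$. Step (2) comes from a pentagon of twists in $\Br_4$. Steps (1) and (3) use the torsion provided by the virtual crossings, the latter through a hexagon of twists with an order three symmetry.

\subsection{Torus braid groups}

For a closed orientable surface of genus at least two, the braid groups on $n\geq2$ strands contain the fundamental group of the unit tangent bundle. This is the classical obstruction to being $\CAT(0)$ that is used for mapping class groups (see \cite{KL} and \cite[Ch.~II.7]{BH}). It depends on a non-zero Euler class, so it says nothing about the torus $\tor$.

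Our second result (Theorem~\ref{thm:torus}) settles this case, for both the braid group $\Br_n(\tor)$ and the pure braid group $\PB_n(\tor)$:
\[
  \Br_n(\tor) \text{ is } \CAT(0) \iff \PB_n(\tor) \text{ is } \CAT(0) \iff n\leq2 .
\]
Here the hexagon comes from placing the marked points on an essential circle.

Constraining an action through the translation vectors of commuting elements is an idea used by Gersten \cite{Ge} and Kapovich--Leeb \cite{KL}. Brady--Crisp \cite{BC} and Crisp--Paoluzzi \cite{CP} combined it with angle estimates, in order to study actions of Artin groups, and of $\Br_4$ modulo its centre, on two-dimensional spaces. Short hexagons in links also appear in \cite{BM}, as an obstruction to a particular metric. We work at infinity, and so need no assumption on the dimension or local structure of the space.

Note that our methods do not decide whether the classical braid groups are $\CAT(0)$. Nor do they exclude $\CAT(0)$ subgroups of finite index in $\VB_n$ or in $\PB_n(\tor)$. In particular, the pure virtual braid groups are not covered.

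\section{Polygons at infinity}\label{sec:polygons}

Throughout this section, $G$ is a group acting geometrically on a $\CAT(0)$ space $X$, which is therefore proper. We write $C(L)$ for the centraliser in $G$ of an element or subgroup~$L$.

\subsection{The translation form}\label{sec:form}
We collect some standard facts from \cite[Ch.~II.6 and II.7]{BH}. An element $g$ of infinite order is hyperbolic, with translation length $|g|>0$. The union $\Min(g)$ of its axes is convex and splits as $X_g\times\RR$, where we orient $\RR$ in the direction of $g$. Any $h\in C(g)$ preserves this splitting and translates $\RR$ by some amount $\tau_g(h)$.

\begin{definition}
The \emph{translation form} is given on commuting pairs by $\ip{g}{h}=|g|\,\tau_g(h)$ if $g$ has infinite order, and by $\ip gh=0$ otherwise.
\end{definition}

It has the following properties, the last being the Flat Torus Theorem.
\begin{itemize}
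\item It is symmetric and invariant under simultaneous conjugation, and $\ip gg=|g|^2$.
\item For each $g$, the map $\ip{g}{-}\colon C(g)\to\RR$ is a homomorphism.
\item If $H\cong\ZZ^k$ is a subgroup, then the form makes $H\otimes\RR$ a Euclidean space and $\Min(H)=X_H\times(H\otimes\RR)$, where $H$ acts trivially on $X_H$ and by translation on the second factor.
\end{itemize}
In the last situation, $C(H)/H$ acts geometrically on the $\CAT(0)$ space $X_H$. This follows by induction on $k$ from Ruane's theorem \cite{Ru} that $C(g)$ acts cocompactly on $\Min(g)$, together with \cite[II.6.10]{BH}. We denote the translation form of this action by $\ip{-}{-}_H$ and the translation length by $|-|_H$. If $\gen{H,g,h}$ is free abelian, then $\ip gh_H$ is the inner product of the components of $g$ and $h$ orthogonal to $H$.

\subsection{Symmetric loops}
We give the boundary $\partial X$ the angular metric $\angle$, for which it is a complete $\CAT(1)$ space \cite[II.9.13]{BH}. Denote by $g^\infty\in\partial X$ the forward endpoint of the axes of a hyperbolic element $g$. It is fixed by $C(g)$ and, for commuting hyperbolic elements,
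\[
  \cos\angle(g^\infty,h^\infty)=\frac{\ip gh}{|g|\,|h|}.
\]
The second half of the following proof is a well-known pigeonhole argument (cf.~\cite{Ru}).

\begin{lemma}\label{lem:sym}
Let $L\leq G$ be a finitely generated subgroup with finite centraliser. Then any loop in $\partial X$ that contains a non-empty $L$-invariant set has length at least $2\pi$.
\end{lemma}

\begin{proof}
Suppose that the loop has length $\ell<2\pi$. Choose two points that cut it into halves of equal length, and let $m$ be the midpoint of the geodesic joining them. By comparison with the sphere, the loop lies within distance $\ell/4<\pi/2$ of $m$. Thus the invariant set has a unique circumcentre $\xi$, by \cite[II.2.7]{BH}, and $L$ fixes $\xi$.

Let $c$ be a ray to $\xi$. Each element of $L$ has bounded displacement along $c$. By cocompactness, there are distinct $g_1,g_2,\ldots\in G$ such that the points $g_kc(0)$ are at bounded distance from $c$. By properness, for each generator $l$ of $L$, the elements $g_k^{-1}lg_k$ take only finitely many values. After passing to a subsequence, they are independent of $k$. Then all the $g_kg_1^{-1}$ centralise $L$, which is a contradiction.
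\end{proof}

\subsection{The polygon inequality}
Without symmetry, a loop can still be shown to be long if it lies in a part of the boundary that is one-dimensional.

\begin{definition}\label{def:polygon}
Let $H\leq G$ be free abelian. A \emph{polygon over $H$} is a cyclic sequence $g_1,\dots,g_m\in C(H)$, with $m\geq3$, such that
\begin{enumerate}
\item $g_i$ commutes with $g_{i+1}$, for all $i\in\ZZ/m$,
\item some homomorphism from $\gen{H,g_1,\dots,g_m}$ to a real vector space sends a basis of $H$, together with $g_1,\dots,g_m$, to linearly independent vectors.
\end{enumerate}
Its \emph{sides} are the numbers $\theta_i\in(0,\pi)$ given by
\[
  \cos\theta_i=\frac{\ip{g_i}{g_{i+1}}_H}{|g_i|_H\,|g_{i+1}|_H}.
\]
\end{definition}

\begin{proposition}[Polygon inequality]\label{pp:polygon}
Suppose that a finite index subgroup of $G$ has a finite classifying space of dimension $d$. If $H\cong\ZZ^{d-2}$, then the sides of any polygon over $H$ satisfy
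\[
  \theta_1+\dots+\theta_m\geq2\pi .
\]
\end{proposition}

\begin{proof}
First, $X$ contains no flat of dimension $d+1$. Indeed, $X$ is quasi-isometric to a uniformly contractible complex of dimension $d$. Such a flat would therefore give a continuous map from $\RR^{d+1}$ to this complex with uniformly bounded fibres, contrary to the Lebesgue covering theorem.

Let $Y=X_H$ and let $\eta_i\in\partial Y$ be the forward endpoint of $g_i$. Since $\angle(\eta_i,\eta_{i+1})=\theta_i<\pi$, there is a unique geodesic from $\eta_i$ to $\eta_{i+1}$. A closed local geodesic in a $\CAT(1)$ space has length at least $2\pi$, so it suffices to show that the resulting loop is locally geodesic at each $\eta_i$.

Put $H_i=\gen{H,g_i}\cong\ZZ^{d-1}$ and $Z=X_{H_i}$. The space $Z$ is proper and cocompact, and it contains no flat plane, by the first paragraph. Hence any two distinct points of $\partial Z$ are at angle $\pi$, by \cite[II.9.33]{BH}.

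By condition (2), the elements $g_{i-1}$ and $g_{i+1}$ have infinite order in $C(H_i)/H_i$, so they have forward endpoints $\zeta_-,\zeta_+\in\partial Z$. If $\zeta_-=\zeta_+$, then their forward orbits would stay at bounded distance from each other. By properness, a non-zero power of $g_{i-1}$ would then equal a power of $g_{i+1}$ modulo $H_i$, contradicting (2). Thus $\angle(\zeta_-,\zeta_+)=\pi$.

The union of the axes of $g_i$ in $Y$ is the convex subset $Z\times\RR$. Its boundary embeds isometrically in $\partial Y$, as the spherical suspension of $\partial Z$ with $\eta_i$ as a pole \cite[II.9.11]{BH}. The points $\eta_{i\pm1}$ lie in the interiors of the meridians through $\zeta_\pm$. These two meridians form an isometrically embedded circle of length $2\pi$, so the loop is locally geodesic at $\eta_i$, as required.
\end{proof}

\subsection{Twists in Artin groups}\label{sec:twists}
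Let $A$ be an Artin group with standard generators $\sigma_s$, for $s\in S$. By van der Lek \cite{vdL}, the subgroup $A_J$ generated by a subset $J\subseteq S$ is the Artin group of the corresponding subdiagram, and $A_J\cap A_{J'}=A_{J\cap J'}$.

If $J$ is connected and of finite type, then the \emph{twist} $z_J$ is the square of the Garside element of $A_J$. It is central in $A_J$ and is a positive word of length $2N_J$, where $N_J$ is the number of reflections in the Coxeter group of $J$. In particular $z_{\{s\}}=\sigma_s^2$. In type $A$, it is the usual full twist. The following standard fact will provide condition (2) of Definition~\ref{def:polygon}.

\begin{lemma}\label{lem:lk}
There is a homomorphism from the pure Artin group to a real vector space that sends the twists $z_J$ to linearly independent vectors.
\end{lemma}

\begin{proof}
Let $\overline A$ be the Coxeter group. It acts by conjugation on the vector space $E$ with a basis vector $e_t$ for each reflection $t$. The assignment $\sigma_s\mapsto(\frac12e_s,s)\in E\rtimes\overline A$ sends a reduced word for $w$ to $(e,w)$, where $e$ is half the sum over the inversions of $w$. It therefore respects the Artin relations, and it restricts to a homomorphism $\lk$ from the pure Artin group to $E$.

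Now $\lk(z_J)=\sum e_t$, summed over the reflections in $\overline A_J$. Since $J$ is connected, one of these reflections has support exactly $J$, and it appears in $\lk(z_{J'})$ only when $J\subseteq J'$. Linear independence follows.
\end{proof}

\section{Virtual braid groups}\label{sec:virtual}

\subsection{Virtual Artin groups}
Let $\Phi$ be an irreducible root system of type ADE and rank $r$, with Weyl group $W$ and reflections $s_\alpha$. We normalise so that $\alpha\cdot\alpha=2$ for all $\alpha\in\Phi$.

\begin{definition}\label{def:VA}
Let $K$ be the Artin group with a generator $x_\alpha$ for each $\alpha\in\Phi$ and relations
\[
  x_\alpha x_\beta=x_\beta x_\alpha\quad\text{if }\alpha\cdot\beta=0,\qquad
  x_\alpha x_\beta x_\alpha=x_\beta x_\alpha x_\beta\quad\text{if }\alpha\cdot\beta=-1 .
\]
The \emph{virtual Artin group} is $\VA(\Phi)=K\rtimes W$, where $wx_\alpha w^{-1}=x_{w\alpha}$.
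\end{definition}

This agrees with the usual definition by \cite[\S2]{BPT}. For $\Phi$ of type $A_{n-1}$, it is the description of $\VB_n$ due to Rabenda (see \cite{BB}): the classical crossings are the $x_\alpha$ and the virtual crossings are the $s_\alpha$, for $\alpha$ simple. We call two roots \emph{unrelated} if there is no relation between their generators, that is, if $\alpha\cdot\beta\in\{1,-2\}$.

We need one further result from the literature, namely that the Salvetti complex of $K$ is aspherical. This is proved in \cite{GP} for type $A$ and in \cite{BPT} for all finite types. The cells of this complex correspond to the subsets of $\Phi$ of finite type, and these are linearly independent. Hence we have the following.

\begin{theorem}[\cite{GP,BPT}]\label{thm:dim}
The group $K$ has a finite classifying space of dimension $r$.
\end{theorem}

Suppose that $\alpha\cdot\beta=-1$. The six roots in the plane spanned by $\alpha$ and $\beta$ form two triangles
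\begin{equation}\label{eq:triangle}
  \Theta=\{\alpha,\ \beta,\ -\alpha-\beta\}\qquad\text{and}\qquad-\Theta ,
\end{equation}
each of which is permuted cyclically by the \emph{rotation} $s_\alpha s_\beta$. The groups $K_\Theta$ and $K_{-\Theta}$ are Artin groups of affine type $\widetilde A_2$. Every root in $\Theta$ is unrelated to every root in $-\Theta$, so together they generate $K_\Theta*K_{-\Theta}$.

\subsection{Centralisers of torsion elements}
For $w\in W$, let $\Phi^w$ be the set of roots fixed by $w$. The next lemma uses the amalgam argument of Bellingeri--Paris \cite{BP} and the fixed point argument of Crisp \cite{Cr}.

\begin{lemma}\label{lem:fixed}
Let $w$ be a reflection, or a rotation as above. Then the elements of $K$ that commute with $w$ are precisely those of $K_{\Phi^w}$.
\end{lemma}

\begin{proof}
Clearly $K_{\Phi^w}$ commutes with $w$. Conversely, let $k\in K$ commute with $w$.

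Suppose that $k\in K_\Psi$ for a $w$-invariant set $\Psi\subseteq\Phi$, and that $O\subseteq\Psi$ is a non-trivial $\gen w$-orbit of pairwise unrelated roots. Then $K_\Psi$ is the free product of the groups $K_{(\Psi\smallsetminus O)\cup\{\gamma\}}$, for $\gamma\in O$, amalgamated along $K_{\Psi\smallsetminus O}$. For an element outside the amalgamated subgroup, the factor containing the first syllable of a reduced expression is well defined. Since $w$ permutes the factors and preserves none of them, we have $k\in K_{\Psi\smallsetminus O}$. Thus all such orbits can be removed, one at a time.

If $w=s_\alpha$, then $\gamma\cdot w\gamma=2-(\gamma\cdot\alpha)^2$, which is $1$ or $-2$ for $\gamma\notin\Phi^w$. So every non-trivial orbit can be removed and $k\in K_{\Phi^w}$.

If $w=s_\alpha s_\beta$, then $\gamma\cdot w\gamma=2-\frac32\,\gamma'\cdot\gamma'$, where $\gamma'$ is the projection of $\gamma$ to the plane of $\alpha$ and $\beta$. This projection lies in the weight lattice of type $A_2$ and satisfies $\gamma'\cdot\gamma'\leq2$, so $\gamma'\cdot\gamma'$ is $0$, $\frac23$ or $2$. In the first case $\gamma\in\Phi^w$. In the second, the orbit of $\gamma$ is pairwise unrelated. In the third, $\gamma\in\pm\Theta$. Hence
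\[
  k\in K_{\Phi^w}\times(K_\Theta*K_{-\Theta}).
\]
By the normal form for free products, it remains to show that no non-trivial element of $K_\Theta$ commutes with $w$; the case of $-\Theta$ is identical.

The Deligne complex of $K_\Theta$ is a two-dimensional complex of equilateral triangles, which is $\CAT(0)$ by \cite{CD}. The group $K_\Theta$ acts simply transitively on the triangles, and the action extends to $K_\Theta\rtimes\gen w$, with $w$ rotating the base triangle. The fixed set of $w$ is convex and has the barycentre of this triangle as an isolated point, so it is just that point. An element of $K_\Theta$ commuting with $w$ therefore preserves the base triangle, and so is trivial.
\end{proof}

\begin{corollary}\label{cor:L}
For $w$ as in Lemma~\ref{lem:fixed}, the subgroup
\[
  L_w=\gen{\,w,\ x_\gamma,\ s_\gamma \mid \gamma\in\Phi^w\,}
\]
has finite centraliser in $\VA(\Phi)$.
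\end{corollary}

\begin{proof}
Suppose that $k\in K$ centralises $L_w$. Apply Lemma~\ref{lem:fixed} to $w$ and to each $s_\gamma$, and intersect the resulting subgroups as in \S\ref{sec:twists}. We obtain $k\in K_\Psi$, where $\Psi$ consists of the roots in $\Phi^w$ that are orthogonal to all of $\Phi^w$. This set is empty, so $k=1$. The claim follows because $K$ has finite index.
\end{proof}

\subsection{Angles between twists}\label{sec:angles}
In this subsection, we suppose that $r\geq3$ and that $G=\VA(\Phi)$ acts geometrically on a $\CAT(0)$ space $X$.

\begin{lemma}\label{lem:orth}
If $\alpha\cdot\gamma=0$, then $\ip{x_\alpha}{x_\gamma}=0$.
\end{lemma}

\begin{proof}
The set $\{x_\alpha^\infty,x_{-\alpha}^\infty\}$ is invariant under $L_{s_\alpha}$, because $s_\alpha$ exchanges $x_\alpha$ and $x_{-\alpha}$, while the other generators commute with both.

If $\ip{x_\alpha}{x_\gamma}\neq0$, then one of the two endpoints of the axes of $x_\gamma$ is at angle less than $\pi/2$ from $x_\alpha^\infty$. This endpoint is fixed by $s_\alpha$, so it is at the same angle from $x_{-\alpha}^\infty$. Hence $\angle(x_\alpha^\infty,x_{-\alpha}^\infty)<\pi$, and these two points lie on a loop of length less than $2\pi$. This contradicts Lemma~\ref{lem:sym} and Corollary~\ref{cor:L}.
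\end{proof}

Number the simple roots $\alpha_1,\dots,\alpha_r$ so that $\alpha_1,\alpha_2,\alpha_3$ form a path in the Dynkin diagram, in this order, and each $J_k=\{1,\dots,k\}$ is connected. The elements $\sigma_i=x_{\alpha_i}$ generate a copy of the Artin group of $\Phi$. We abbreviate its twists $z_{\{1,2\}}$, etc., to $z_{12}$, etc. The rest of the argument concerns the angle
\[
  \omega=\angle(\sigma_1^\infty,z_{12}^\infty).
\]

\begin{proposition}\label{pp:pentagon}
We have $\omega\leq\pi/4$.
\end{proposition}

\begin{proof}
For a connected set $J$ of simple roots, let $v_J=z_J/N_J$, regarded as a vector, and let $M_J=|v_J|^2$. The $\sigma_j$, for $j\in J$, are all conjugate in the group that they generate, so the homomorphism $\ip{z_J}{-}$ takes the same value on each of them. Hence
\begin{equation}\label{eq:nested}
  \ip{v_I}{v_J}=M_J\qquad\text{for connected } I\subseteq J .
\end{equation}
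Write $M_k$ for $M_{J_k}$ and rescale $X$ so that $M_1=|\sigma_1^2|^2=1$. Since $z_{23}$ is conjugate to $z_{12}$, we also have $M_{\{2,3\}}=M_2$. By \eqref{eq:nested}, $\cos\omega=\sqrt{M_2}$, so we must show that $M_2\geq\frac12$.

The element $y=\sigma_2\sigma_1^2\sigma_2$ commutes with $\sigma_1$, and
\[
  z_{12}=\sigma_1^2\,y,\qquad z_{123}=z_{12}\,\sigma_3\,y\,\sigma_3 .
\]
Put $a=\ip{\sigma_1^2}{y}$. Applying the homomorphism $\ip{\sigma_1^2}{-}$ to these identities, and using Lemma~\ref{lem:orth} and \eqref{eq:nested}, we get
\begin{equation}\label{eq:M}
  M_2=\frac{1+a}{3},\qquad M_3=\frac{1+2a}{6}.
\end{equation}

Let $H=\gen{z_{J_3},\dots,z_{J_r}}$. By Lemma~\ref{lem:lk}, we have $H\cong\ZZ^{r-2}$ and the sequence
\[
  \sigma_1^2,\quad z_{12},\quad\sigma_2^2,\quad z_{23},\quad\sigma_3^2
\]
is a pentagon over $H$. For connected $I\subseteq J_3$, the vector $v_I-v_{J_3}$ is orthogonal to $H$, by \eqref{eq:nested}. Thus $\ip{v_I}{v_{I'}}_H=\ip{v_I}{v_{I'}}-M_3$ for any two equal or consecutive terms of the pentagon. Using Lemma~\ref{lem:orth} once more, we find that four of the sides are $\frac\pi2-s$ and the fifth is $\frac\pi2+t$, where $s,t\in(0,\frac\pi2)$ satisfy
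\[
  \sin^2s=\frac{M_2-M_3}{1-M_3}=\frac1{5-2a},\qquad
  \sin t=\frac{M_3}{1-M_3}=\frac{1+2a}{5-2a}.
\]

By Theorem~\ref{thm:dim}, the polygon inequality applies and gives $4s\leq\frac\pi2+t$. As $\frac\pi2+t<\pi$, it follows that $\cos4s\geq-u$, where $u=\sin t$. On the other hand, $\sin^2s=(1+u)/6$, so $\cos2s=(2-u)/3$ and
\[
  0\leq\cos4s+u=\frac{2(2-u)^2}{9}-1+u=\frac{(2u-1)(u+1)}{9}.
\]
Hence $u\geq\frac12$, that is, $a\geq\frac12$. By \eqref{eq:M}, this gives $M_2\geq\frac12$, as required.
\end{proof}

\begin{proposition}\label{pp:hexagon}
We have $\omega\geq\pi/3$.
\end{proposition}

\begin{proof}
Consider the rotation $w=s_{\alpha_1}s_{\alpha_2}$, for which $w\sigma_1w^{-1}=\sigma_2$. Put $\xi=\sigma_1^\infty$ and $\zeta=z_{12}^\infty$. The elements $\sigma_1$ and $\sigma_2$ are conjugate in the centraliser of $z_{12}$, so $\angle(\xi,\zeta)=\angle(\zeta,w\xi)=\omega$. Hence the points
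\[
  \xi,\quad\zeta,\quad w\xi,\quad w\zeta,\quad w^2\xi,\quad w^2\zeta
\]
lie on a loop of length $6\omega$. They are permuted by $w$. They are also fixed by $x_\gamma$ and $s_\gamma$, for $\gamma\in\Phi^w$, since these elements commute with $\sigma_1$, $\sigma_2$ and $w$. Thus they form an $L_w$-invariant set, and $6\omega\geq2\pi$ by Lemma~\ref{lem:sym} and Corollary~\ref{cor:L}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:virtual}
Let $\Phi$ be an irreducible root system of type ADE. Then $\VA(\Phi)$ is $\CAT(0)$ if and only if $\Phi$ has type $A_1$ or $A_2$. In particular, the virtual braid group $\VB_n$ is $\CAT(0)$ if and only if $n\leq3$.
\end{theorem}

\begin{proof}
For $r\geq3$, Propositions~\ref{pp:pentagon} and~\ref{pp:hexagon} contradict each other, so there is no geometric action.

For the converse, recall that an amalgam of two $\CAT(0)$ groups along a finite subgroup is $\CAT(0)$ (a special case of \cite[II.11.18]{BH}). This applies to $\VA(A_1)=\ZZ*\ZZ/2$. In type $A_2$ we have $K=K_\Theta*K_{-\Theta}$, in the notation of \eqref{eq:triangle}. The rotations preserve the two factors and the reflections exchange them, so
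\[
  \VA(A_2)\cong(K_\Theta\rtimes\ZZ/3)*_{\ZZ/3}W .
\]
By \cite{KP}, the three-strand braid group of the annulus, which is the Artin group of type $B_3$, is $K_\Theta\rtimes\gen{\rho}$, where $\rho$ has infinite order and rotates the generators. This group is $\CAT(0)$ by \cite{Br}. Its quotient by the central subgroup $\gen{\rho^3}$ is $K_\Theta\rtimes\ZZ/3$, which is therefore $\CAT(0)$ by \S\ref{sec:form}. Finally, $\VB_1$ is trivial.
\end{proof}

\section{Torus braid groups}\label{sec:torus}

\subsection{Braids on the torus}\label{sec:torusfacts}
Let $\tor=\RR^2/\ZZ^2$. The groups $\PB_n(\tor)$ and $\Br_n(\tor)$ are the fundamental groups of the spaces of ordered and unordered configurations of $n$ points in $\tor$. The ordered space is the product of $\tor$ with the space of ordered configurations of $n-1$ points in $\tor\smallsetminus\{0\}$. Thus
\begin{equation}\label{eq:split}
  \PB_n(\tor)=\Lambda\times\PB_{n-1}(\tor\smallsetminus\{0\}),
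\end{equation}
where $\Lambda\cong\ZZ^2$ consists of the loops that translate all the points simultaneously. The subgroup $\Lambda$ is central in $\Br_n(\tor)$. By the Fadell--Neuwirth fibrations \cite{FN}, the second factor is an iterated extension of $n-1$ finitely generated free groups. Hence $\PB_n(\tor)$ has a finite classifying space of dimension $n+1$.

For a disc $D\subset\tor$ with no marked point on its boundary, let $T_D\in\PB_n(\tor)$ be the full twist of the marked points in $D$. We will need three facts about these twists when $n=3$.

\begin{lemma}\label{lem:three}
The following hold in $\PB_3(\tor)$.
\begin{enumerate}
\item If two discs contain the same two marked points and not the third, then their twists are conjugate.
\item If $D\subset E$ are discs containing two and three marked points, respectively, then $T_ET_D^{-1}$ is a commutator of two elements that commute with $T_D$.
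\item If $E$ contains all three marked points, then $T_E=T_{D_1}T_{D_2}T_{D_3}$ for some discs $D_i\subset E$, one for each pair of marked points.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), regard the discs as neighbourhoods of two arcs from a marked point $p$ to a marked point $q$. Slide $q$ along the first arc until it is close to $p$, and then back to its original position along the second arc. This pure braid extends to an ambient isotopy carrying the first arc to the second, so it conjugates one twist to the other.

For (2), the braid $T_ET_D^{-1}$ moves the third point once around $D$, inside $E$. This loop is parallel to the boundary of the one-holed torus $\tor\smallsetminus D$, so it is a commutator in $\pi_1(\tor\smallsetminus D)$. Any braid that only moves the third point, within $\tor\smallsetminus D$, commutes with $T_D$.

Finally, (3) is the usual expression for the full twist in the pure braid group of $E$.
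\end{proof}

\subsection{The hexagon}
Let $n\geq3$ and place the marked points $p_1,\dots,p_n$ in order on a horizontal circle. For $i\in\ZZ/n$, let $\sigma_i\in\Br_n(\tor)$ be the half twist along the segment from $p_i$ to $p_{i+1}$.

In the braid group of an annular neighbourhood of the circle, the $\sigma_i$ are the standard generators of an Artin group $A$ of affine type $\widetilde A_{n-1}$, by \cite{KP}. The braid group of this annulus embeds in $\Br_n(\tor)$, by \cite{PR}, because its complement is not a disc. The natural map $\Br_n(\tor)\to H_1(\tor)$ kills $A$ and is injective on $\Lambda$. Hence
\begin{equation}\label{eq:embed}
  \Lambda\times A\leq\Br_n(\tor).
\end{equation}
Each proper cyclic interval $J\subset\ZZ/n$ gives a twist $z_J\in A\cap\PB_n(\tor)$, which is the full twist in a neighbourhood of the corresponding arc of the circle.

Define
\[
  H=\Lambda\times\gen{\,z_{[4,k]}\mid4\leq k\leq n\,},
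\]
so that $H=\Lambda$ when $n=3$, and put
\[
  u_1=z_{[4,n+1]},\qquad u_2=\sigma_2^2,\qquad u_3=z_{[3,n]},\qquad
  w_j=z_{(\ZZ/n)\smallsetminus\{j\}}\quad(j=1,2,3).
\]
In other words, we divide the marked points into the three blocks $\{p_4,\dots,p_n,p_1\}$, $\{p_2\}$ and $\{p_3\}$. Each $u_i$ twists a pair of blocks and each $w_j$ twists all three.

Twists commute when their intervals are nested, or are disjoint and not adjacent. So these six elements centralise $H$, and $u_i$ commutes with $w_j$ for $i\neq j$. By \eqref{eq:embed} and Lemma~\ref{lem:lk}, we have $H\cong\ZZ^{n-1}$ and the sequence
\begin{equation}\label{eq:hex}
  u_1,\quad w_3,\quad u_2,\quad w_1,\quad u_3,\quad w_2
\end{equation}
is a hexagon over $H$.

\begin{proposition}\label{pp:short}
For any geometric action of $\PB_n(\tor)$ on a $\CAT(0)$ space, the sum of the sides of \eqref{eq:hex} is less than $2\pi$.
\end{proposition}

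\begin{proof}
We may assume that the points of the first block are very close together. Replacing the first of three points by a short horizontal row of $n-2$ points defines a cabling homomorphism
\[
  \kappa\colon\PB_3(\tor)\to\PB_n(\tor),
\]
which is the identity when $n=3$. Its image centralises $H$, since the twists $z_{[4,k]}$ take place within the row. Furthermore, $\kappa$ sends the twist in a disc to the twist in the same disc, up to a power of the full twist of the row, which lies in $H$. Thus, modulo $H$, the $u_i$ are the images of twists in discs around the three different pairs of marked points, and the $w_j$ are the images of twists in discs around all three points. For $i\neq j$, the disc of $u_i$ may be taken inside the disc of $w_j$.

Let $a_i=|u_i|_H>0$. By Lemma~\ref{lem:three}(1), we have $|\kappa(T_D)|_H=a_i$ for every disc $D$ that contains precisely the pair of points corresponding to $u_i$. If $D\subset E$ are as in Lemma~\ref{lem:three}(2), then the homomorphism $\ip{\kappa(T_D)}{-}_H$ vanishes on $\kappa(T_ET_D^{-1})$, so
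\begin{equation}\label{eq:up}
  \ip{\kappa(T_D)}{\kappa(T_E)}_H=|\kappa(T_D)|_H^2 .
\end{equation}
Now apply the homomorphism $\ip{\kappa(T_E)}{-}_H$ to the relation in Lemma~\ref{lem:three}(3). Using \eqref{eq:up}, we obtain
\[
  |\kappa(T_E)|_H^2=a_1^2+a_2^2+a_3^2 .
\]
Hence both sides of the hexagon at $u_i$ are equal to $\frac\pi2-s_i$, where $s_i\in(0,\frac\pi2)$ is given by
\[
  \sin^2s_i=\frac{a_i^2}{a_1^2+a_2^2+a_3^2}.
\]

The sum of the sides is $3\pi-2(s_1+s_2+s_3)$, so we must show that $s_1+s_2+s_3>\frac\pi2$. If this were false, then
\[
  \sin^2s_1+\sin^2s_2=1-\cos(s_1+s_2)\cos(s_1-s_2)<\sin^2(s_1+s_2)\leq\cos^2s_3 ,
\]
which contradicts $\sin^2s_1+\sin^2s_2+\sin^2s_3=1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:torus}
Each of the groups $\PB_n(\tor)$ and $\Br_n(\tor)$ is $\CAT(0)$ if and only if $n\leq2$.
\end{theorem}

\begin{proof}
Let $n\geq3$. By \S\ref{sec:torusfacts}, we may take $d=n+1$ in Proposition~\ref{pp:polygon}, and $H$ has rank $d-2$. For a geometric action of $\PB_n(\tor)$, the polygon inequality would therefore contradict Proposition~\ref{pp:short}. So $\PB_n(\tor)$ is not $\CAT(0)$, and neither is $\Br_n(\tor)$, which contains it with finite index.

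For $n=1$, both groups are $\ZZ^2$. For $n=2$, let $\Gamma\subset\tor$ be the union of the horizontal and vertical circles through $(\frac12,\frac12)$. This graph is a deformation retract of $\tor\smallsetminus\{0\}$, so
\[
  Q=\{(p,q)\in\tor\times\tor\mid p-q\in\Gamma\}
\]
is a deformation retract of the ordered configuration space. In the local coordinates $p+q$ and $p-q$, the induced length metric on $Q$ is the product of a Euclidean plane and a graph. Thus $Q$ is compact and locally $\CAT(0)$. Since $\Gamma=-\Gamma$, exchanging $p$ and $q$ is a free isometric involution of $Q$, whose quotient has fundamental group $\Br_2(\tor)$. Hence both groups act geometrically on the universal cover of $Q$, which is $\CAT(0)$.
\end{proof}

\begin{corollary}
The braid group and the pure braid group of the once-punctured torus on $m\geq1$ strands are $\CAT(0)$ if and only if $m=1$.
\end{corollary}

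\begin{proof}
For $m=1$ they are free. If either is $\CAT(0)$ for some $m\geq2$, then so is $\PB_{m+1}(\tor)$, by \eqref{eq:split}, contrary to Theorem~\ref{thm:torus}.
\end{proof}

\end{document}
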